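\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Dual species atom-light entanglement measured without postselection\\
by single phase modulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a dual species matter qubit, once retrieved, and
the frequency qubit entangled with it can each be measured in any basis by one
phase modulator and a static filter, with no postselection and arbitrarily
small error. An explicit $N$-step drive gives an excitation pair the Bell
parameter $2\sqrt2-O(1/N)$. For any number of species we find a necessary and
sufficient condition for a measurement to be within reach of one modulator.
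\end{abstract}
\maketitle

Entanglement can be carried over long distances by quantum repeaters, in which
photons connect atomic memories \cite{repeater}. When the two states of a
photonic qubit travel along separate paths, these paths must be held equal to
well within a wavelength. Lan \textit{et al.} removed this requirement by
storing a qubit in a $^{85}$Rb-$^{87}$Rb mixture and entangling it with two
frequencies of one spatial mode \cite{lan}. They analyzed each field with an
electro-optic phase modulator and a filter that passed one output line, and
found a Bell parameter $S=2.44\pm0.04$ from the recorded coincidences. Photons
scattered into the other sidebands were lost.

Analyzers of this kind have since been used for key distribution \cite{bloch},
Bell tests under supplementary assumptions \cite{olislager}, and the
characterization of biphoton frequency combs \cite{kues}. Several output lines
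may be recorded for tomography, and states of dimension 100 have now been
reconstructed with one layer of modulation \cite{tomo}.

A single modulator has nevertheless been treated as a probabilistic device. As
a uniform mixer of $d$ frequencies it succeeds with probability at most
$d/(2d-1)$, or $2/3$ for a qubit \cite{lu18}. The known electro-optic remedy
is a second modulator, with a pulse shaper between the two that controls the
phase of every sideband \cite{lukens,lu18,lu20}. Other remedies use nonlinear
frequency conversion or coupled resonators \cite{other}.

In this Letter we show that one modulator is enough for a measurement, provided
that the filter sorts the sidebands according to a suitable code. We first give
a drive in closed form that approaches, with unit efficiency, the measurements
needed for a maximal Bell violation. The same construction yields a complete
set of mutually unbiased bases for any prime power number of species with
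incommensurate splittings. We then determine all measurements that one
modulator can approach. For two species these include every positive operator
valued measure (POVM), whereas for three or more almost every basis is
excluded. The results are analytical, and no experiment is reported.

We consider $d$ co-trapped species, $j=0,\dots,d-1$, in the model of
Ref.~\cite{lan}. A \textit{write} pulse prepares the state
\begin{equation}
\exp\Big[\sum_j\chi_j\big(\hat a_j^\dag\hat s_j^\dag-\hat a_j\hat s_j\big)\Big]
\ket{\mathrm{vac}},
\label{eq:state}
\end{equation}
where $\hat a_j$ and $\hat s_j$ are the bosonic signal and spin wave modes of
species $j$. A \textit{read} pulse converts the spin waves to idler modes, so
both parties have to measure light distributed over $d$ distinct frequencies
$\omega_j$. We take these components to have a common temporal envelope, and
write $\omega_j=\omega_0+n_j\cdot\Omega$. Here
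$\Omega=(\Omega_1,\dots,\Omega_r)$ is a list of rationally independent rf
frequencies, $n_j\in\Z^r$, and $n_0=0$. For two species we may take $r=1$ and
$n_1=1$.

The modulator multiplies the field by $f(\Omega t/2\pi)$, where
$f(s)=\sum_{x\in\Z^r}c(x)e^{2\pi i x\cdot s}$ and $|f|=1$. A photon from
species $j$ thus reaches the output line $x$, of frequency
$\omega_0-x\cdot\Omega$, with amplitude $c(x+n_j)$. A static filter sends this
line to detector $k$ with probability $T_k(x)$, where $\sum_kT_k(x)=1$. The
resulting POVM is
\begin{equation}
(E_k)_{jj'}=\sum_xT_k(x)\,c^*(x+n_j)\,c(x+n_{j'}).
\label{eq:povm}
\end{equation}
We call a POVM with finitely many outcomes \textit{attainable} if it is a limit
of POVMs of this form. Neither the overall optical phase nor the phase response
of the filter enters Eq.~(\ref{eq:povm}), so the interferometric robustness of
the dual species scheme is retained. A shift of the rf phases,
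$f(s)\to f(s+s_0)$, multiplies $(E_k)_{jj'}$ by
$e^{2\pi i(n_{j'}-n_j)\cdot s_0}$.

We also apply Eq.~(\ref{eq:povm}) to functions whose modulus is not one. For
two functions and a fixed filter, the Cauchy-Schwarz inequality gives
\begin{equation}
|(E_k-E_k')_{jj'}|\le(\|f\|+\|f'\|)\,\|f-f'\|,
\label{eq:cont}
\end{equation}
where $\|\cdot\|$ is the root mean square. Any drive can therefore be smoothed
at arbitrarily small cost, after which finitely many lines carry all but an
arbitrarily small part of the amplitude. We assume that the photons are narrow
enough in frequency for those lines to be resolved. For $r=1$ a bandwidth below
$\Omega$ suffices.

For two species let $\sigma(\phi)=e^{i\phi}\ket0\bra1+\mathrm{h.c.}$ A balanced
analyzer with efficiency $\epsilon$ and contrast $\gamma$ is described by
\begin{equation}
E_0=\frac{\epsilon}{2}\,[1+\gamma\,\sigma(\phi)],\qquad E_1=1-E_0 .
\label{eq:balanced}
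\end{equation}
If detector 0 receives only one line $x$, as in Ref.~\cite{lan}, then
$\gamma=1$ and
\begin{equation}
\sqrt{2\epsilon}=|c(x)|+|c(x+n_1)|\le\int ds\,|1+e^{2\pi i n_1\cdot s}|
=\frac4\pi .
\label{eq:oneline}
\end{equation}
Hence $\epsilon\le8/\pi^2$ for every waveform, which is the familiar limit for
two-beam phase gratings \cite{romero}.

To use all the sidebands we take staircase drives. Let $\mathcal L\supset\Z^r$
be a lattice in $\mathbb R^r$, with dual lattice $\mathcal L^*\subset\Z^r$ and
Voronoi cell $\mathcal C$. The steps are labeled by the finite group
$H=\mathcal L/\Z^r$, and $f$ has the constant value $F(h)$ on $h+\mathcal C$.
Then $c(x)=C(x)\Gamma(x)$, where
\begin{equation}
C(x)=\frac1{|H|}\sum_{h\in H}F(h)e^{-2\pi i x\cdot h},\quad
\Gamma(x)=\big\langle e^{-2\pi i x\cdot s}\big\rangle_{s\in\mathcal C}.
\end{equation}
The function $C$ is periodic under $\mathcal L^*$, and we choose the filter to
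be periodic as well. The exponentials with frequencies in $\mathcal L^*$ are an
orthonormal basis on $\mathcal C$. By Parseval's identity, the sum of
$\Gamma^*(x+n_j)\Gamma(x+n_{j'})$ over any coset of $\mathcal L^*$ equals
$\Gamma(n_{j'}-n_j)$. It follows that
\begin{equation}
(E_k)_{jj'}=\Gamma(n_{j'}-n_j)\,(\tilde E_k)_{jj'},
\label{eq:stair}
\end{equation}
where $\tilde E_k$ is given by Eq.~(\ref{eq:povm}) with $C$ in place of $c$ and
the sum restricted to one period. Since $\mathcal C=-\mathcal C$, the factor
$\Gamma$ is real, and $0\le1-\Gamma(x)\le2\pi^2|x|^2\rho^2$, where $\rho$ is
the covering radius of $\mathcal L$.

Suppose now that $d$ is a prime power and that the $r=d-1$ splittings
$\omega_j-\omega_0$ are rationally independent, as is automatic for $d=2$. We
take them as the $\Omega$'s, so that the $n_j$ with $j\ne0$ are unit vectors.
Species and detectors are labeled by the finite field $\F_d$. Let $Q=d^m$ with
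$m\ge2$, let $N=Q-1$, and let $g$ be a primitive element of $\F_Q$. Put
$u=g-1$. Because $u\notin\F_d$, we can write $1+ju=g^{a_j}$ for each $j\neq0$,
with $a_1=1$. For $\mathcal L=\Z^r+\Z a/N$ there are $N$ steps $h=la/N$,
$l=0,\dots,N-1$. Our drive is $F(0)=-1$ and
\begin{equation}
F(la/N)=\frac1{\sqrt Q}\sum_{n=0}^{N-1}\psi(\Tr\,g^n)\,e^{2\pi i nl/N},
\quad l\ne0,
\label{eq:drive}
\end{equation}
where $\psi$ is a nontrivial additive character of $\F_d$ and $\Tr$ is the
trace from $\F_Q$ to $\F_d$. The sum is a Gauss sum and has modulus $\sqrt Q$
\cite{lidl}, so Eq.~(\ref{eq:drive}) is a pure phase. This is the flat spectrum
of maximal length sequences, long used in signal and grating design
\cite{golomb}. Here the sequence will appear in the sidebands, where for $r>1$
it forms an algebraic pattern of the type introduced by Ledrappier
\cite{ledrappier}.

At $l=0$ the sum in Eq.~(\ref{eq:drive}) would equal $-1$. Inverting the
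Fourier transform, and setting $\zeta=g^{a\cdot x}$ and $b=1/(\sqrt Q+1)$, we
therefore obtain
\begin{equation}
C(x+n_j)=\frac{\psi(\Tr\,\zeta)\,\psi\big(j\,\Tr(u\zeta)\big)-b}{\sqrt Q}.
\end{equation}
Apart from the small term $b$, the dependence on $j$ is that of a Fourier basis
vector for \textit{every} line $x$. We let the filter send line $x$ to detector
$k=\Tr(u\zeta)$.

As $x$ runs over one period, $\zeta$ runs once over the nonzero elements of
$\F_Q$. Since $1$ and $u$ are linearly independent over $\F_d$, the equation
$\Tr(u\zeta)=k$ has $Q/d$ solutions in $\F_Q$, and $\psi(\Tr\,\zeta)$ sums to
zero over them. The solution $\zeta=0$, which must be omitted, occurs for $k=0$
and would contribute $(1-b)^2/Q=b^2$. Equation~(\ref{eq:stair}) then gives the
exact result
\begin{equation}
(E_k)_{jj'}=\frac{\Gamma(n_{j'}-n_j)}{d}
\Big[\psi\big((j'-j)k\big)+b^2(1-d\,\delta_{k0})\Big].
\label{eq:exact}
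\end{equation}
For two species the drive consists of $N=2^m-1$ equal steps per period, and the
filter is a binary maximal length sequence. Equation~(\ref{eq:exact}) then has
the form of Eq.~(\ref{eq:balanced}), with
\begin{equation}
\epsilon=1-\frac1{(1+\sqrt{N+1})^2},\qquad
\gamma=\frac N\pi\sin\frac\pi N .
\label{eq:qubit}
\end{equation}
Both tend to one, and $\phi$ is set by an rf delay with the filter left
unchanged. A limit cannot be avoided, because $\epsilon=\gamma=1$ would require
$|c(x)|=|c(x+1)|$ for all $x$.

For $d>2$ we must also choose $g$ so that the cell $\mathcal C$ is small. A
vector $x$ lies in $\mathcal L^*$ exactly when $\prod_j(1+ju)^{x_j}=1$. If
$x\neq0$ and all $|x_j|\le R$, clearing denominators gives a polynomial
equation for $u$ of degree at most $rR$, which is nontrivial by unique
factorization. At most $rR(2R+1)^r$ values of $u$ solve any of these equations,
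while the number of primitive elements is at least a constant times $Q/\ln Q$.
For fixed $d$, some $g$ therefore avoids them all with $R$ of order
$(Q/\ln Q)^{1/d}$. Banaszczyk's theorem states that $\rho$ times the length of
the shortest nonzero vector of $\mathcal L^*$ is at most $r/2$
\cite{banaszczyk}. Thus $\rho\le r/(2R)$, and Eq.~(\ref{eq:exact}) differs from
the Fourier basis projectors by $O[(\ln Q/Q)^{2/d}]$.

The rf phases multiply this basis by arbitrary diagonal phase factors. The
standard complete set of $d+1$ mutually unbiased bases consists of $d$ such
bases and the frequency basis \cite{wootters}, and the latter is measured with
the drive off. All of them are therefore attainable.

We turn to general measurements. For a finite set $B\subset\Z^r$, call an
offset $x$ \textit{admissible} if $x+n_j\in B$ for all $j$. \textit{A POVM
$\{E_k\}$ is attainable if and only if, for every finite $B$, there are
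finitely many vectors $w_\lambda\in\mathbb C^B$ and probability distributions
$T_k(\lambda,x)$ over $k$ such that}
\begin{gather}
\sum_\lambda w_\lambda^*(y)\,w_\lambda(y')=\delta_{yy'},
\label{eq:A}\\
\sum_\lambda T_k(\lambda,x)\,w_\lambda^*(x+n_j)\,w_\lambda(x+n_{j'})
=(E_k)_{jj'}
\label{eq:B}
\end{gather}
\textit{for all $y,y'\in B$ and all admissible $x$.} In physical terms, it must
be possible to perform the measurement on a photon whose frequencies have all
been displaced by an unknown offset, which is disclosed only after detection.
This is a task with post-measurement information, of the kind studied in
Ref.~\cite{post}. A modulator is insensitive to such offsets \cite{lu18}, and
the criterion says that this is its only limitation.

To prove necessity, start from Eq.~(\ref{eq:povm}). For each assignment
$\mathbf k$ of outcomes $k_x$ to the admissible offsets, define a matrix on
$\mathbb C^B$ by
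\begin{equation}
(G_{\mathbf k})_{yy'}=\sum_{z\in\Z^r}c^*(z+y)\,c(z+y')\prod_xT_{k_x}(z+x).
\end{equation}
These finitely many positive matrices sum to the identity because $|f|=1$. The
sum of $(G_{\mathbf k})_{x+n_j,x+n_{j'}}$ over all $\mathbf k$ with $k_x=k$ is
$(E_k)_{jj'}$. By compactness, matrices with these properties also exist for
any limit of such POVMs. Splitting them into terms of rank one gives
Eqs.~(\ref{eq:A}) and (\ref{eq:B}).

Sufficiency is harder, since the Fourier transform of an individual $w_\lambda$
need not be a pure phase. We shall level the modulus of each transform with the
help of auxiliary variables, and then fit many copies together with almost no
gaps. This general plan is modeled on our recollection of the recent
construction of flat polynomials with coefficients $\pm1$ \cite{flat}. No
result of that work is used.

Fix a large prime $p$, take $B=\{0,\dots,p-1\}^r$, and identify $B$ with
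$K=\F_p^r$. Omit any $w_\lambda$ that vanish. With $e_p(t)=e^{2\pi i t/p}$ and
$\tilde w_\lambda(h)=\sum_xw_\lambda(x)e_p(x\cdot h)$, Eq.~(\ref{eq:A}) implies
\begin{equation}
\sum_\lambda|\tilde w_\lambda(h)|^2=p^r\qquad\text{for all }h\in K.
\label{eq:white}
\end{equation}
We consider functions $\Phi(h,v,l)$, where $v$ lies in a finite vector space
$Y$ over $\F_p$ and $l$ lies in a finite product of cyclic groups. Their
Fourier coefficients are $C(x,\alpha)$, where $\alpha$ labels the characters of
$(v,l)$. We call $\Phi$ \textit{matched} if for every $\alpha$
\begin{equation}
C(x,\alpha)=\beta_\alpha\,w_{\lambda(\alpha)}(x+x_\alpha),
\label{eq:matched}
\end{equation}
with addition modulo $p$. Equivalently, each Fourier coefficient of $\Phi$ with
respect to $(v,l)$ is a constant times some $\tilde w_\lambda(h)$ times a
character of $h$. The \textit{weight} of $\lambda$ is the sum of
$|\beta_\alpha|^2$ over all $\alpha$ with $\lambda(\alpha)=\lambda$.

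If all weights are equal, their common value is $\|\Phi\|^2/p^r$ by Parseval's
identity and Eq.~(\ref{eq:A}). Give the line $(x,\alpha)$ the filter
$T_k(\lambda(\alpha),x+x_\alpha)$, with an arbitrary choice where the offset is
not admissible. Then $(\tilde E_k)_{jj'}$ is $\|\Phi\|^2$ times the average
over $x\in K$ of the left side of Eq.~(\ref{eq:B}), read modulo $p$. Only a
fraction $O(1/p)$ of the offsets is not admissible, and each of these terms has
modulus at most one by Eq.~(\ref{eq:A}). Hence
\begin{equation}
\tilde E_k=\|\Phi\|^2\,[E_k+O(1/p)].
\label{eq:goal}
\end{equation}
Our task is thus to find a matched function with equal weights whose modulus is
close to one.

Three operations preserve the form (\ref{eq:matched}). First, we may extend
$\Phi$ by zero to a larger space $Y$, which scales all weights by the same
factor, or regard it as constant in a new component of $l$. Second, we may
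substitute
\begin{equation}
v\to Av+A'h+v_0,
\label{eq:sub}
\end{equation}
with $A$ and $A'$ linear and $A$ invertible. This permutes the coefficients
with respect to $(v,l)$ and multiplies each by a phase and a character of $h$,
leaving the weights unchanged. Third, we may join matched functions
$\Phi_1,\dots,\Phi_J$ into $\sum_q\Phi_q\,e^{2\pi i ql'/J}$, where $l'\in\Z_J$
is a new component of $l$. Different terms then occupy different $\alpha$, and
their weights add.

To level the modulus we introduce, for a step $h_0\in K$ and an odd integer
$M$, a function of $v\in K^M$ and $l\in\Z_M$,
\begin{equation}
D_{h_0}(h,v,l)=\sum_{z\in\Z_M}\delta_{v,\,\iota_z(h-h_0)}\,
e^{2\pi i(z^2+zl)/M}.
\label{eq:level}
\end{equation}
Here $\iota_z$ places its argument in slot $z$ and zeros in the other slots.
For $h\ne h_0$ the terms sit at $M$ different values of $v$ and have modulus
one. For $h=h_0$ they all sit at $v=0$, where they form a quadratic Gauss sum
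of modulus $\sqrt M$. In both cases $\sum_v|D_{h_0}|^2=M$. The coefficient of
$e_p(\xi\cdot v)e^{2\pi i zl/M}$ in $D_{h_0}$ is a constant times
$e_p(-\xi_z\cdot h)$, which is a character of $h$.

Choose a number $\Lambda\gg p^r$. For each $\lambda$, and each $h_0$ with
$\tilde w_\lambda(h_0)\ne0$, let $M_{\lambda h_0}$ be an odd integer nearest to
$\Lambda/|\tilde w_\lambda(h_0)|^2$. Using these integers, and separate
auxiliary variables in each factor, put
\begin{equation}
\Phi_\lambda=\Lambda^{-1/2}\,\tilde w_\lambda(h)\prod_{h_0}D_{h_0},\qquad
P_\lambda=\prod_{h_0}M_{\lambda h_0}.
\end{equation}
This function is matched, and its support does not depend on $l$. On the
support,
$|\Phi_\lambda|^2=M_{\lambda h}|\tilde w_\lambda(h)|^2/\Lambda
=1+O(p^r/\Lambda)$. Moreover
\begin{equation}
\sum_v|\Phi_\lambda(h,v,l)|^2=P_\lambda|\tilde w_\lambda(h)|^2/\Lambda ,
\label{eq:mass}
\end{equation}
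so that after extension to a space $Y$ its weight is $P_\lambda/(\Lambda|Y|)$.

Now let $P=\prod_\lambda P_\lambda$, take $P/P_\lambda$ copies of each
$\Phi_\lambda$, translate them to disjoint supports in a common space $Y$, and
join them. The result has equal weights. By Eqs.~(\ref{eq:white}) and
(\ref{eq:mass}), its squared modulus summed over $v$ is $Pp^r/\Lambda$ at every
$h$. Its support in $K\times Y$ therefore has the same number of points at
every $h$, up to a relative error $O(p^r/\Lambda)$. Enlarging $Y$ if necessary,
we add this small proportion of further points, on which the function is zero.
We obtain a set, the \textit{tile}, with exactly $\nu$ points at every $h$.

Keeping the tile fixed, we let the dimension of $Y$ grow. Form the hypergraph
with vertices $K\times Y$ whose edges are the distinct images of the tile under
the group of substitutions (\ref{eq:sub}). This group is transitive on the
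vertices with a given $h$. Every vertex therefore lies in the same number
$\Delta$ of edges, namely a fraction $\nu/|Y|$ of them all. The group is also
transitive on pairs of distinct vertices with given $h$ and $h'$. Such a pair
lies in $\Delta\nu/|Y|$ edges if $h\ne h'$, and in $\Delta(\nu-1)/(|Y|-1)$
edges if $h=h'$.

We can now apply the theorem of Pippenger and Spencer \cite{pippenger}. For a
given edge size and $\delta>0$ there is a $\delta'>0$ with the following
property. If a uniform hypergraph with sufficiently many vertices is
$\Delta$-regular, and no two vertices share more than $\delta'\Delta$ edges,
then its edges split into at most $(1+\delta)\Delta$ families of pairwise
disjoint edges. Our edge size $\nu p^r$ is fixed, so the hypothesis holds for
large $Y$. The largest family covers at least a fraction $1/(1+\delta)$ of the
vertices. Joining the corresponding copies of our function gives a matched
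$\Phi$ with equal weights. Set $F=\Phi/|\Phi|$ on its support and $F=1$
elsewhere. Then $|F|=1$ and
\begin{equation}
\|F-\Phi\|^2\le\delta+O(p^r/\Lambda).
\end{equation}
Choosing first $p$, then $\Lambda$ and $\delta$, and then $Y$, we see from
Eqs.~(\ref{eq:cont}) and (\ref{eq:goal}) that the matrices $\tilde E_k$
belonging to $F$ come arbitrarily close to $E_k$.

It remains to remove the auxiliary variables. Treat each of their cyclic
components as one more rf phase $s'_q$, and pad the $n_j$ with zeros. Then $F$
defines a staircase with rectangular cells, for which the factor $\Gamma$ in
Eq.~(\ref{eq:stair}) is $1-O(p^{-2})$. Approximating its phase in mean square
by a real trigonometric polynomial gives a smooth $f$ with $|f|=1$. Let $f_0$
be a finite Fourier sum uniformly close to $f$, and substitute $s'_q=J^qs_1$,
$q=1,2,\dots$. For a sufficiently large integer $J$, the finitely many output
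lines of $f_0$ remain distinct. With the filter carried along, the matrices
(\ref{eq:povm}) of $f_0$ are then unchanged. After the substitution $f$ is
still a pure phase and is still uniformly close to $f_0$.
Equation~(\ref{eq:cont}) completes the proof of the criterion.

\textit{For two species every POVM is attainable.} The attainable set is closed
under limits and under merging of outcomes. It therefore suffices to treat
$(E_k)_{jj'}=v_k^*(j)v_k(j')$ with all $v_k(0)\ne0$, the last condition being
arranged by an arbitrarily small rotation. Put $p_k=|v_k(0)|^2$ and
$\tau_k=v_k(1)/v_k(0)$. Completeness of the POVM reads
\begin{equation}
\sum_kp_k=\sum_kp_k|\tau_k|^2=1,\qquad\sum_kp_k\tau_k=0 .
\label{eq:complete}
\end{equation}
By translation and restriction we need only consider $B=\{0,\dots,L\}$. Let
$\lambda=(k_0,\dots,k_{L-1})$, $T_k(\lambda,x)=\delta_{k,k_x}$, and
\begin{equation}
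w_\lambda(y)=\prod_{x=0}^{L-1}\sqrt{p_{k_x}}\;\prod_{x=0}^{y-1}\tau_{k_x}.
\end{equation}
The sums over $\lambda$ factorize. In Eq.~(\ref{eq:A}) every factor is one if
$y=y'$, and otherwise some factor vanishes, by Eq.~(\ref{eq:complete}). In
Eq.~(\ref{eq:B}) every factor is one except that at $x$, which is
$p_k(\tau_k^*)^j\tau_k^{j'}=(E_k)_{jj'}$. The criterion is satisfied.

\textit{For three or more species, at any frequencies, almost every orthonormal
basis is unattainable.} Let $(E_k)_{jj'}=v_k^*(j)v_k(j')$ be the projectors.
Suppose that no $v_k(j)$ vanishes, and that
\begin{equation}
v_k(1)\,v_{k'}(2)\,v_{k''}(0)=v_k(2)\,v_{k'}(0)\,v_{k''}(1)
\label{eq:triangle}
\end{equation}
holds only for $k=k'=k''$. This excludes the zeros of finitely many nonzero
polynomials in the matrix entries, a set of Haar measure zero in the unitary
group. Apply the criterion to a set $B$ containing all $n_j+n_{j'}$. Since
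$E_k$ has rank one, Eq.~(\ref{eq:B}) forces each vector $(w_\lambda(x+n_j))_j$
to be a multiple of some $v_k$. The three vectors with $x=n_0,n_1,n_2$ share an
entry pairwise, so they vanish together or not at all. In the second case let
them be multiples of $v_k$, $v_{k'}$ and $v_{k''}$. Multiplying the ratios of
the three shared entries gives Eq.~(\ref{eq:triangle}), so that $k=k'=k''$.
Consequently the matrix
\begin{equation}
\sum_\lambda w_\lambda^*(n_0+n_j)\,w_\lambda(n_1+n_{j'})
=\delta_{n_0+n_j,\,n_1+n_{j'}}
\end{equation}
is a linear combination of the $E_k$, and is diagonalizable. But the right
side, which follows from Eq.~(\ref{eq:A}), shifts the frequency by a fixed
nonzero amount. It is nilpotent and, through its entry $j=1$, $j'=0$, nonzero.
This contradiction proves the claim.

Finally we calculate the Bell parameter of the dual species state
(\ref{eq:state}) with $\chi_0=\chi_1$. Let $\mu$ be the efficiency of either
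arm, including retrieval, insertion loss and detection, taken equal for the two
species. Each party outputs $-1$ if detector 0 fires and $+1$ otherwise, so
that one detector per arm suffices and every trial is counted. A single
excitation pair is in the state $(\ket{00}+\ket{11})/\sqrt2$, and the local
observable is $1-2\mu E_0$. By Eq.~(\ref{eq:balanced}) the correlation function
is $(1-\mu\epsilon)^2+(\mu\epsilon\gamma)^2\cos(\phi_s+\phi_i)$. The optimal
angles $\phi_s=0,\pi/2$ and $\phi_i=\mp\pi/4$ give the Clauser-Horne-Shimony-Holt
parameter \cite{chsh}
\begin{equation}
S=2(1-\mu\epsilon)^2+2\sqrt2\,(\mu\epsilon\gamma)^2 .
\label{eq:S}
\end{equation}
It exceeds the local bound 2 exactly when
$\mu>\mu_c=2/[\epsilon(1+\sqrt2\gamma^2)]$.

\begin{table}
\caption{\label{tab:S} Bell parameter of one excitation pair at $\mu=1$ with no
postselection, and the critical efficiency, evaluated from
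Eqs.~(\ref{eq:qubit}) and (\ref{eq:S}). The first row is the bound
(\ref{eq:oneline}) for a balanced analyzer that passes one line.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
analyzer & $\epsilon$ & $\gamma$ & $S$ & $\mu_c$\\
\hline
one line     & 0.8106 & 1      & 1.930 & $>1$\\
$N=7$        & 0.9318 & 0.9668 & 2.304 & 0.924\\
$N=15$       & 0.9600 & 0.9927 & 2.572 & 0.870\\
$N=63$       & 0.9877 & 0.9996 & 2.757 & 0.839\\
$N=255$      & 0.9965 & 1.0000 & 2.809 & 0.831\\
$N\to\infty$ & 1      & 1      & 2.828 & 0.828\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:S} shows that the balanced one-line analyzer gives no violation
once its lost photons are counted, even with perfect components. The coded
analyzer gives $S=2\sqrt2-O(1/N)$, which approaches the largest value allowed
by quantum mechanics \cite{tsirelson}.

The violation survives the vacuum and multiple excitation terms of
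Eq.~(\ref{eq:state}). The absence of a count at detector 0 is described by the
normally ordered operator
$:\!\exp[-\mu\sum_{jj'}\hat a_j^\dag(E_0)_{jj'}\hat a_{j'}]\!:$, and likewise
for the idler. It conserves photon number, so terms with different numbers of
pairs contribute separately. With $\kappa=2\tanh^2\chi_0<1$, the probability
$W_n$ of $n\ge1$ pairs is
$W_1(n+1)2^{-n}\kappa^{n-1}\le W_1\kappa^{n-1}$. The vacuum has Bell parameter
2, and every other term has at least $-4$. The value over all trials therefore
obeys
\begin{equation}
S_{\rm all}\ge2+W_1\Big(S-2-\frac{6\kappa}{1-\kappa}\Big),
\end{equation}
which exceeds 2 for a sufficiently weak \textit{write} pulse whenever
$\mu>\mu_c$. As for any weak unheralded source, the excess is proportional to
$W_1$. The detection operator depends on the analyzer only through $E_0$. Since
every qubit POVM is attainable, the statistics of any such test with
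polarization analyzers can be approached in the same way, including Eberhard's
optimized tests with unequal amplitudes \cite{eberhard}.

The price of dispensing with the second modulator is bandwidth. For two species
the drive (\ref{eq:drive}) has $|c(x)|^2<N/(5x^2)$, so the lines with $|x|>X$
carry a fraction less than $2N/(5X)$ of the power. An error $\varepsilon$ is
thus reached with $O(1/\varepsilon)$ steps and $O(1/\varepsilon^2)$ filtered
lines. For the signal and idler splittings of Ref.~\cite{lan}, 2.736 and
1.063~GHz, $N=15$ corresponds to step rates of about 41 and 16~GHz.
Table~\ref{tab:S} assumes sharp steps, an ideal filter and no dark counts. The
effect of finite rise times is bounded by Eq.~(\ref{eq:cont}). Our construction
for a general POVM proves existence only and gives no practical bound on the
bandwidth.

In conclusion, one phase modulator and a static filter can approach every
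measurement on a frequency qubit, and hence on a retrieved dual species matter
qubit. The sideband loss of earlier single modulator analyzers can be made as
small as desired, and the dual species source then admits a Bell test that needs
neither fair sampling nor an optical phase reference. For more species,
Eqs.~(\ref{eq:A}) and (\ref{eq:B}) state exactly which measurements remain
possible.

\begin{thebibliography}{99}
\bibitem{repeater} H.-J. Briegel, W. D\"ur, J. I. Cirac, and P. Zoller, Phys.
Rev. Lett. \textbf{81}, 5932 (1998); L.-M. Duan, M. D. Lukin, J. I. Cirac, and
P. Zoller, Nature \textbf{414}, 413 (2001).
\bibitem{lan} S.-Y. Lan, S. D. Jenkins, T. Chaneli\`ere, D. N. Matsukevich,
C. J. Campbell, R. Zhao, T. A. B. Kennedy, and A. Kuzmich, Phys. Rev. Lett.
\textbf{98}, 123602 (2007).
\bibitem{bloch} M. Bloch, S. W. McLaughlin, J.-M. Merolla, and F. Patois, Opt.
Lett. \textbf{32}, 301 (2007).
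\bibitem{olislager} L. Olislager \textit{et al.}, Phys. Rev. A \textbf{82},
013804 (2010); New J. Phys. \textbf{14}, 043015 (2012).
\bibitem{kues} M. Kues \textit{et al.}, Nature \textbf{546}, 622 (2017);
P. Imany \textit{et al.}, Opt. Express \textbf{26}, 1825 (2018).
\bibitem{tomo} H.-H. Lu \textit{et al.}, Nat. Commun. \textbf{13}, 4338 (2022);
H. H. Nguyen \textit{et al.}, arXiv:2610.03496.
\bibitem{lu18} H.-H. Lu \textit{et al.}, Phys. Rev. Lett. \textbf{120}, 030502
(2018); see Appendix A of arXiv:1712.03992.
\bibitem{lukens} J. M. Lukens and P. Lougovski, Optica \textbf{4}, 8 (2017).
\bibitem{lu20} H.-H. Lu, E. M. Simmerman, P. Lougovski, A. M. Weiner, and
J. M. Lukens, Phys. Rev. Lett. \textbf{125}, 120503 (2020).
\bibitem{other} T. Kobayashi \textit{et al.}, Nat. Photonics \textbf{10}, 441
(2016); S. Clemmen \textit{et al.}, Phys. Rev. Lett. \textbf{117}, 223601
(2016); Y. Hu \textit{et al.}, Nature \textbf{599}, 587 (2021).
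\bibitem{romero} L. A. Romero and F. M. Dickey, J. Opt. Soc. Am. A \textbf{24},
2280 (2007).
\bibitem{lidl} R. Lidl and H. Niederreiter, \textit{Finite Fields} (Cambridge
University Press, 1997), Theorem 5.11.
\bibitem{golomb} S. W. Golomb and G. Gong, \textit{Signal Design for Good
Correlation} (Cambridge University Press, 2005); M. R. Schroeder,
\textit{Number Theory in Science and Communication} (Springer, 1984).
\bibitem{ledrappier} F. Ledrappier, C. R. Acad. Sci. Paris A \textbf{287}, 561
(1978).
\bibitem{banaszczyk} W. Banaszczyk, Math. Ann. \textbf{296}, 625 (1993).
\bibitem{wootters} W. K. Wootters and B. D. Fields, Ann. Phys. (N.Y.)
\textbf{191}, 363 (1989); A. Klappenecker and M. R\"otteler,
arXiv:quant-ph/0309120.
\bibitem{post} M. A. Ballester, S. Wehner, and A. Winter, IEEE Trans. Inf.
Theory \textbf{54}, 4183 (2008); C. Carmeli, T. Heinosaari, and A. Toigo, Phys.
Rev. A \textbf{98}, 012126 (2018).
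\bibitem{flat} OpenAI, \textit{Asymptotically minimal maxima of real Littlewood
polynomials}, preprint, github.com/openai/math (2026).
\bibitem{pippenger} N. Pippenger and J. Spencer, J. Combin. Theory A
\textbf{51}, 24 (1989).
\bibitem{chsh} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys.
Rev. Lett. \textbf{23}, 880 (1969); for the efficiency threshold at
$\epsilon=\gamma=1$ see A. Garg and N. D. Mermin, Phys. Rev. D \textbf{35},
3831 (1987).
\bibitem{tsirelson} B. S. Cirel'son, Lett. Math. Phys. \textbf{4}, 93 (1980).
\bibitem{eberhard} P. H. Eberhard, Phys. Rev. A \textbf{47}, R747 (1993).
\end{thebibliography}

\end{document}
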